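\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}[section]

\newcommand{\grid}{{\cal H}_{m,d}}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\LP}{\mathrm{LP}_{m,d}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\etal}{{\it et~al.}}

\title{The Size of 2-Transitive-Closure Spanners of the Hypergrid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em 2-transitive-closure-spanner} (2-TC-spanner) of a poset is a directed graph with the same reachability relation in which every two comparable elements are joined by a path of at most two edges. Berman, Bhattacharyya, Grigorescu, Raskhodnikova, Woodruff and Yaroslavtsev proved that such a spanner of the hypergrid $[m]^d$ needs $\Omega\big((m(\ln m-1)/4\pi)^d\big)$ edges, even if Steiner vertices are allowed. The upper bound $(m\log_2 m)^d$ exceeds this by a factor exponential in $d$.

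We remove the exponential gap for all $m\ge2$ and $d\ge1$. Let
$$\Lambda_m=\frac12\sum_{j=1}^m\csc\frac{(2j-1)\pi}{4m+2}=\frac m\pi\big(\ln m+O(1)\big)$$
be the trace norm of the $m\times m$ triangular all-ones matrix. We prove that the sparsest (Steiner) 2-TC-spanner of $[m]^d$ has between $\Omega(\sqrt d\,\Lambda_m^d)$ and $O(d^{3/2}\log(2d)\,\Lambda_m^d)$ edges, with absolute constants. The linear programming relaxation of the problem has value $\Theta(\sqrt d\,\Lambda_m^d)$, and for each fixed $m$ its integrality gap tends to infinity with $d$.
\end{abstract}

\section{Introduction}

Transitive-closure spanners, named in~\cite{BGJRW}, shorten the paths of a directed graph without changing which vertices can reach which. In a {\em $k$-TC-spanner} of $G$, every pair connected in $G$ is connected by a path of length at most $k$, and no other pair is connected. Some applications also allow auxiliary vertices.

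\begin{definition}[Steiner TC-spanner]
A {\em Steiner $k$-TC-spanner} of a directed graph $G=(V,E)$ is a directed graph $H$ on a superset of $V$ with the following property. For $u,v\in V$, if $G$ has a path from $u$ to $v$ then $H$ has one with at most $k$ edges, and otherwise $H$ has none. The least number of edges of such a graph is denoted by $S_k(G)$.
\end{definition}

This paper is about stretch $k=2$ and the {\em directed hypergrid} $\grid$, the set $[m]^d=\{1,\dots,m\}^d$ ordered by $u\preceq v$ iff $u_i\le v_i$ for all $i$. Bhattacharyya~\etal~\cite{BGJJRW} showed that $S_2(\grid)\le (m\log_2 m)^d$ for $m\ge3$. Berman~\etal~\cite[Theorem~1.1]{BBGRWY} proved that
\begin{equation}\label{eq:old}
S_2(\grid)=\Omega\Big(\frac{m^d(\ln m-1)^d}{(4\pi)^d}\Big).
\end{equation}
These bounds settle the dependence on $m$ for constant $d$. For large $m$, however, they are about $(4\pi/\ln2)^d\approx 18^d$ apart. Our aim is to find the true base of the exponential for every side length.

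\subsection{Our Results}

\paragraph{2-TC-spanners of the hypergrid.}
Define
$$\Lambda_m=\sum_{j=1}^m\frac{1}{2\sin\frac{(2j-1)\pi}{4m+2}}.$$
This is the sum of the singular values of the reachability matrix of a directed line on $m$ vertices. For example, $\Lambda_2=\sqrt5$ and $\Lambda_3\approx3.604$. The inequalities $1/x\le1/\sin x\le 1/x+1$ on $(0,\pi/2]$ give
\begin{equation}\label{eq:Lambda}
\frac m\pi(\ln m+1)\le\Lambda_m\le\frac m\pi\big(\ln m+O(1)\big).
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $m\ge2$ and $d\ge1$,
$$\frac1C\,\sqrt d\;\Lambda_m^d\ \le\ S_2(\grid)\ \le\ C\,d^{3/2}\log\big(\min\{m,2d\}\big)\,\Lambda_m^d .$$
The upper bound is attained without Steiner vertices. Moreover, $S_2(\grid)\ge\Lambda_m^d-m^d$.
\end{theorem}

The lower bound improves~\eqref{eq:old} by a factor of $\Omega(\sqrt d\,4^d)$. The upper bound shows that no further exponential improvement is possible, for any $m$. The two bounds differ by $O(d\log 2d)$, however $m$ and $d$ are related.

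Table~\ref{tab} compares the theorem with earlier bounds. For constant $m$, the optimum was known up to a polynomial factor only implicitly: \cite{ECCC,BGJJRW} give an expression in binomial coefficients that is accurate within $O(d^{2m})$. More generally, Ye~\cite{Ye} characterizes the optimal exponents of rectangle covers for Kronecker powers of any fixed 0/1 matrix by an optimization problem. For $m=2$ the problem is to cover the disjointness matrix, and the base $\sqrt5$ is known; see Alman and Li~\cite[Appendix~C]{AL} and~\cite{Ye}. To our knowledge, the base had not been evaluated for $m\ge3$, and no bounds were known whose ratio is polynomial in $d$ uniformly in $m$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
 & Prior bounds on $S_2(\grid)$ & Our bounds on $S_2(\grid)$\\
\hline\hline
Lower bound & $\Omega\big((m(\ln m-1)/4\pi)^d\big)$ \hfill\cite{BBGRWY} & $\Omega(\sqrt d\,\Lambda_m^d)$\\
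Upper bound & $(m\log_2m)^d$ for $m\ge3$ \hfill\cite{BGJJRW} & $O(d^{3/2}\log(2d)\,\Lambda_m^d)$\\
\hline
$m=2$ & $(\sqrt5+o(1))^d$ \hfill\cite{AL,Ye} & $\Omega(\sqrt d\log d\cdot5^{d/2})$ and $O(d^{3/2}\,5^{d/2})$\\
\hline
\end{tabular}
\caption{The size of the sparsest 2-TC-spanner of $\grid$. Here $\Lambda_m=\frac m\pi(\ln m+O(1))$.}\label{tab}
\end{table}

\paragraph{The linear programming relaxation.}
The bound~\eqref{eq:old} was obtained from a linear programming relaxation, whose value we denote by $\LP$. We determine this value up to an absolute constant. It is then natural to guess that $S_2(\grid)$ has the same order, but this is false.

\begin{theorem}\label{thm:lp}
For all $m\ge2$ and $d\ge1$, we have $\LP=\Theta(\sqrt d\,\Lambda_m^d)$, with absolute constants.
\end{theorem}

\begin{theorem}\label{thm:gap}
For every fixed $m\ge2$, we have $S_2(\grid)=\Omega_m(\sqrt d\,\log d\cdot\Lambda_m^d)$.
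\end{theorem}

Thus, for fixed $m$, the integrality gap lies between $\Omega_m(\log d)$ and $O_m(d)$. We do not determine it further, so the exact polynomial factor in Theorem~\ref{thm:main} remains open.

\paragraph{Techniques.}
For the lower bound, we weight pairs of grid points by a tensor power of an orthogonal matrix, the polar factor of the triangular all-ones matrix. A vertex with $p$ in-neighbors and $q$ out-neighbors then serves weight at most $\sqrt{pq}$. Spectral bounds of this kind are known. The closest is that of Wang~\cite{Wang} for two-hop distance labelings of product metrics, which uses harmonic weights for grids. The singular values of the triangular matrix are classical; see, e.g.,~\cite{MNT}. We gain the factor $\sqrt d$ by anti-concentration, and the factor $\log d$ by a weighted form of Hansel's argument~\cite{Hansel}.

The upper bound is the harder part. We factor the triangular matrix into two nonnegative triangular matrices, in a way that depends on a parameter $\theta$. The factorization is a trigonometric version of $(1-z)^{-1}=(1-z)^{\theta-1}(1-z)^{-\theta}$, modeled on the connection formula for $q$-ultraspherical polynomials (see~\cite{GR}). At $\theta=1/2$ its cost is exactly $\Lambda_m$, and we prove that all other values of $\theta$ are cheaper. Each pair of grid points can therefore use the value of $\theta$ that best balances its two hops. Weighted geometric means are also used to balance the two layers of a circuit in~\cite{AL,Ye}. We round the resulting fractional spanner with random thresholds at the vertices, as in~\cite{DK}. To avoid losing a factor of $\log m$, we repair the failures locally, in the spirit of Rogers' covering theorem~\cite{Rogers}.

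\paragraph{Organization.}
Section~\ref{sec:app} describes consequences for applications. Section~\ref{sec:prelim} sets up the linear program and the one-dimensional objects used in both directions. The lower bounds are proved in Section~\ref{sec:lb} and the upper bounds in Section~\ref{sec:ub}. The appendices contain the one-dimensional calculations.

\subsection{Applications}\label{sec:app}

\paragraph{Property Reconstruction.}
A nonadaptive local filter for monotonicity~\cite{BGJJRW} or for the Lipschitz property~\cite{JR} of functions on $[m]^d$ yields a 2-TC-spanner of $\grid$ whose size grows linearly with the number of lookups. Theorem~\ref{thm:main} therefore multiplies the lookup lower bounds derived from~\eqref{eq:old} by $\Omega(\sqrt d\,4^d)$. It also shows that better spanner bounds can add at most another factor of $O(d\log2d)$.

\paragraph{Key Management for Access Control Hierarchies.}
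In the schemes of Atallah~\etal~\cite{ABFF}, one public value is stored for each edge of a Steiner TC-spanner of the hierarchy, and a key is derived by following a path. Suppose the hierarchy has $d$ independent attributes with $m$ levels each. Then the least storage with which such a scheme derives every key in two steps is $\Lambda_m^d$ values, up to a factor polynomial in $d$.

\section{Definitions and Observations}\label{sec:prelim}

Throughout, $m\ge2$ and $\Lambda=\Lambda_m$. Constants in asymptotic notation are absolute unless they carry a subscript, and $A\asymp B$ means $A=\Theta(B)$. The letters $a,s,b$ denote elements of $[m]$, and $u,w,v$ denote grid points. A matrix indexed by $[m]$ is extended to grid points by taking products, as in $Q_{uv}=\prod_iQ_{u_iv_i}$. We write $\bar a=m+1-a$.

\paragraph{Fractional spanners.}
Steiner vertices can be ignored because of the following fact.

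\begin{fact}[{\cite[Corollary~2.4]{BBGRWY}}]\label{fact:steiner}
$\grid$ has a 2-TC-spanner with $S_2(\grid)$ edges and no Steiner vertices.
\end{fact}

\begin{definition}[Fractional spanner]
A {\em fractional spanner} assigns a number $z_{uv}\ge0$ to each pair $u\preceq v$, so that
$$\sum_{w:\,u\preceq w\preceq v}\min\{z_{uw},z_{wv}\}\ge1\qquad\text{for all }u\preceq v.$$
Its {\em size} is $|z|=\sum_{u\preceq v} z_{uv}$. The minimum size is $\LP$.
\end{definition}

This is the relaxation of the integer program in~\cite{BBGRWY}, with the path variables eliminated. Adding a loop at each vertex of the spanner in Fact~\ref{fact:steiner} shows that
\begin{equation}\label{eq:relax}
\LP\le S_2(\grid)+m^d.
\end{equation}

\paragraph{Sums of independent variables.}
We use two classical inequalities; see~\cite[Chapters III and V]{Petrov}.

\begin{fact}\label{fact:prob}
Let $S=X_1+\dots+X_d$ be a sum of independent random variables with finite supports.
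\begin{enumerate}
\item {\em (Kolmogorov--Rogozin)} If $r\ge1$ of the summands put mass at most $1-\rho$ on every closed interval of length $\lambda$, then $S$ puts mass $O(1/\sqrt{\rho r})$ on every such interval.
\item {\em (Berry--Esseen)} If $\sigma^2=\Var\,S>0$, then the distribution function of $(S-\E S)/\sigma$ is everywhere within $O(\sigma^{-3}\sum_i\E|X_i-\E X_i|^3)$ of the standard normal one.
\end{enumerate}
\end{fact}

\paragraph{An orthogonal matrix.}
Put $N=2m+1$, $\eta=\pi/N$, $\sn x=\sin(\eta x)$ and $\psi(x)=\sn x^2$. We have $\sn{N-x}=\sn x$ and $\sn{x-y}\sn{x+y}=\psi(x)-\psi(y)$, and $\sn x/x$ decreases on $(0,N]$. In particular, moving $x$ by $1/2$ within $[\half,N-\half]$ changes $\sn x$ by a factor of at most 2. Define the $m\times m$ matrix
$$Q_{ab}=\frac1N\Big(\frac1{\sn{b-a+\half}}+\frac1{\sn{a+b-\half}}\Big).$$

\begin{lemma}\label{lem:Q}
The matrix $Q$ is orthogonal, $Q_{\bar b\bar a}=Q_{ab}$, and $\sum_{a\le b}Q_{ab}=\Lambda$. For $a\le b$ we have $Q_{ab}>0$, and for $a\le b<m$ we have $Q_{ab}/3\le Q_{a,b+1}\le Q_{ab}$.
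\end{lemma}

\paragraph{A family of factorizations.}
For $\theta\in(0,1)$ we always write $\phi=1-\theta$. For $0\le n<N$ and $0\le k<s\le m$, let
$$c_\theta(n)=\prod_{j=1}^n\frac{\sn{j-\theta}}{\sn j},\qquad
\ell_\theta(s,k)=\frac{c_\theta(k)\,c_\theta(2s-1-k)}{c_\theta(2s-1)},$$
$$D_{s,k}(\theta)=-\frac1\theta\ln\ell_\theta(s,k),\qquad Z_s(\theta)=\sum_{k=0}^{s-1}e^{-D_{s,k}(\theta)}.$$
Note that $D_{s,0}=0$, so $Z_s(\theta)\ge1$. The symbols $c$, $\ell$ and $Z_s$ without a parameter refer to $\theta=1/2$. Define upper triangular matrices $L$ and $R$ by
$$L_{as}=c(s-a)\,c(s+a-1),\qquad R_{sb}=L_{\bar b\bar s}=c(b-s)\,c(N-b-s)\qquad(a\le s\le b).$$

\begin{lemma}\label{lem:id}
The following identities hold.
\begin{enumerate}
\item[(a)] $\sn{n+\phi}\,c_\theta(n)\,c_\phi(N-1-n)=\sin(\pi\theta)/N$ for $0\le n<N$.
\item[(b)] $\sum_{s=a}^b\ell_\theta(s,s-a)\,\ell_\phi(\bar s,b-s)=1$ for all $a\le b$.
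\item[(c)] $L^{\top}Q=R$, and hence $QR^{\top}=L$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:D}
Let $1\le k<s\le m$ and $\theta\in(0,1)$.
\begin{enumerate}
\item[(a)] $D_{s,k}$ is convex, $0\le D'_{s,k}(\theta)\le\frac12\sum_{j\ge1}(j-\theta)^{-2}$, and $1\le D'_{s,k}(\half)\le\frac74$.
\item[(b)] $\frac1k-\frac1{2s-k}\le D_{s,k}(\theta)-D_{s,k-1}(\theta)\le\frac2{k-\theta}$.
\item[(c)] $\ell(s,1)\ge2/5$, and hence $Z_s\ge29/25$.
\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:Q}--\ref{lem:D} are proved in Appendix~\ref{app:one}. The next lemma connects the factorization with $\Lambda$.

\begin{lemma}\label{lem:Z}
We have $\Lambda=\sum_s\sqrt{Z_sZ_{\bar s}}\ge1.07m$. The numbers $g_s=\ln(Z_s/Z_{\bar s})$ satisfy $|g_s|\le1/3$. Finally, $c(n)^2\asymp1/(N\sn{n+\half})$ for $0\le n<N$.
\end{lemma}

\begin{proof}
Consider the vectors $(\ell(s,s-a))_{a\le s}$ and $(\ell(\bar s,b-s))_{b\ge s}$, padded with zeros. Their squared norms are $Z_s$ and $Z_{\bar s}$. The first is column $s$ of $L$ divided by $c(2s-1)$, and the second is row $s$ of $R$ divided by $c(N-2s)$. By Lemma~\ref{lem:id}(c), the isometry $Q^\top$ maps that column to that row. Therefore
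$$\sum_{a,b:\,a\le s\le b}Q_{ab}\,\ell(s,s-a)\,\ell(\bar s,b-s)=\sqrt{Z_sZ_{\bar s}}\qquad\text{and}\qquad \sqrt{\frac{Z_{\bar s}}{Z_s}}=\frac{c(2s-1)}{c(N-2s)}.$$
Summing the first identity over $s$ gives $\Lambda$, by Lemmas~\ref{lem:id}(b) and~\ref{lem:Q}. At least one of $s,\bar s$ exceeds 1, so each term is at least $\sqrt{29/25}>1.07$.

Let $q_n=N\sn{n+\half}c(n)^2$. This sequence decreases, since $q_n/q_{n-1}=1-\psi(\half)/\psi(n)$. Also $q_0\le\pi/2$, and $q_nq_{N-1-n}=1$ by Lemma~\ref{lem:id}(a). So $2/\pi\le q_n\le\pi/2$, which is the last assertion. By Lemma~\ref{lem:id}(a) again,
$$\sqrt{Z_{\bar s}/Z_s}=q_{2s-1}\le q_1=N\sin\frac\eta2\cdot\Big(1-\frac1{4\cos^2(\eta/2)}\Big)\le\frac{3\pi}8 .$$
The same bound holds with $s$ and $\bar s$ exchanged, and $2\ln(3\pi/8)<1/3$.
\end{proof}

\section{Our Lower Bounds for the Hypergrid}\label{sec:lb}

In this section we prove the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:lp}, and then Theorem~\ref{thm:gap}.

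\subsection{Fractional spanners}

Let $z$ be a fractional spanner. The proof has three steps:
\begin{enumerate}
\item We use the orthogonality of $Q$ to show that $|z|\ge\Lambda^d$.
\item We split the weight of each two-edge path between its edges. Lemma~\ref{lem:load} shows that each edge receives $O(1/\sqrt d)$ from paths through typical midpoints.
\item We show that, for large $d$, at least half of the weight is on pairs that have only typical midpoints.
\end{enumerate}

\noindent{\bf Step 1.} Multiply the constraint of the pair $(u,v)$ by $Q_{uv}>0$ and sum. The matrix $Q^{\otimes d}$ is orthogonal, so
\begin{equation}\label{eq:basic}
\Lambda^d\le\sum_w\ \sum_{u\preceq w}\ \sum_{v\succeq w}Q_{uv}\sqrt{z_{uw}z_{wv}}
\le\sum_w\Big(\sum_{u\preceq w}z_{uw}\Big)^{1/2}\Big(\sum_{v\succeq w}z_{wv}\Big)^{1/2}\le|z|.
\end{equation}
Together with~\eqref{eq:relax}, this gives $S_2(\grid)\ge\Lambda^d-m^d$.

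\medskip\noindent{\bf Step 2.} For $u\preceq w\preceq v$, let
$$\alpha_{uwv}=\ln\big(1+R_{wv}^2/L_{uw}^2\big),\qquad\beta_{uwv}=\ln\big(1+L_{uw}^2/R_{wv}^2\big).$$
Then $e^{-\alpha_{uwv}}+e^{-\beta_{uwv}}=1$, and so $\alpha_{uwv}+\beta_{uwv}\ge\ln4>1$. Call a point $w$ {\em typical} if at least $d/5$ of its coordinates are less than $m$ and at least $d/5$ are greater than 1.

\begin{lemma}\label{lem:load}
Let $w$ be typical. Then $\sum_{v\succeq w}Q_{uv}\alpha_{uwv}=O(1/\sqrt d)$ for every $u\preceq w$, and $\sum_{u\preceq w}Q_{uv}\beta_{uwv}=O(1/\sqrt d)$ for every $v\succeq w$.
\end{lemma}

\begin{proof}
The reflection $a\mapsto\bar a$ exchanges the two statements, so we prove the first. By Lemma~\ref{lem:id}(c), for $a\le s$ the numbers $Q_{ab}R_{sb}/L_{as}$ form a probability distribution on $b\in\{s,\dots,m\}$. Draw the coordinates $v_i$ independently from these distributions, with $(a,s)=(u_i,w_i)$. Let $Y=\sum_i\ln(R_{w_iv_i}/L_{u_iw_i})$. The sum in question equals
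$$\E\big[e^{-Y}\ln(1+e^{2Y})\big]=O\big(\E\, e^{-|Y|/2}\big).$$
It is therefore enough to show that $Y$ puts mass $O(1/\sqrt d)$ on every interval of length $1/7$. By Fact~\ref{fact:prob}(1), this follows if each summand with $w_i<m$ puts mass at most $15/17$ on every such interval.

Fix $a\le s<m$ and write $b=s+k$, where $0\le k<\bar s$. Up to an additive constant, the summand is $-\half D_{\bar s,k}(\half)$, which decreases in $k$. The probability $p(k)$ of $k$ decreases as well, by Lemma~\ref{lem:Q}. An interval of length $1/7$ that has positive mass corresponds to a range $k_1\le k\le k_2$.

If $k_2=0$, its mass is $p(0)\le15/17$, because $p(1)\ge\frac13\cdot\frac25\,p(0)$ by Lemmas~\ref{lem:Q} and~\ref{lem:D}(c).

Now let $k_2\ge1$, and put $r=\lceil k_2/2\rceil\le\bar s/2$. If we had $k_1\le k_2/4$, then Lemma~\ref{lem:D}(b) would give
$$D_{\bar s,k_2}(\half)-D_{\bar s,k_1}(\half)\ge\sum_{j=k_1+1}^{r}\frac2{3j}\ge\frac23\cdot\frac{r-k_1}r\ge\frac13>\frac27,$$
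a contradiction. So $4k_1\ge k_2+1$. Since $p$ decreases, the mass of the range is at most $(k_2+1-k_1)/(k_2+1)\le3/4$.
\end{proof}

\noindent{\bf Step 3.} Let $\mu(a,b)=Q_{ab}/\Lambda$, a probability distribution on the pairs $a\le b$. The rows and columns of $Q$ are unit vectors. Hence each of the events $b=m$ and $a=1$ has probability at most $\sqrt m/\Lambda\le1/\sqrt2<3/4$.

Call a pair $u\preceq v$ {\em good} if $v_i<m$ for at least $d/5$ indices and $u_i>1$ for at least $d/5$ indices. All points between the ends of a good pair are typical. By Chebyshev's inequality, good pairs have $\mu^{\otimes d}$-measure at least $1/2$ once $d$ exceeds an absolute constant. For such $d$, Lemma~\ref{lem:load} yields
$$\frac{\Lambda^d}2\le\sum_{(u,v)\text{ good}}Q_{uv}\sum_{w:\,u\preceq w\preceq v}\big(\alpha_{uwv}z_{uw}+\beta_{uwv}z_{wv}\big)=O\big(|z|/\sqrt d\big).$$
For smaller $d$ we use~\eqref{eq:basic}. In both cases $\LP=\Omega(\sqrt d\,\Lambda^d)$.

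Finally, $m^d\le\Lambda^d/1.07\le\LP/1.07$, so~\eqref{eq:relax} gives $S_2(\grid)=\Omega(\LP)$. This proves the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:lp}.\qed

\subsection{Beyond the linear program}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $d$ is large in terms of $m$. Let $H$ be the edge set of the spanner in Fact~\ref{fact:steiner}, together with all loops. For $u\preceq v$, let $J=\{i:(u_i,v_i)=(1,2)\}$. Let $\cal P$ be the set of good pairs with $|J|\ge\mu(1,2)d/2$. By the law of large numbers, $\sum_{(u,v)\in\cal P}Q_{uv}\ge\Lambda^d/4$.

Fix $(u,v)\in\cal P$, and let $e_i$ denote the $i$th unit vector. For $u\preceq w\preceq v$, define
$$A_w=\{i\in J:(u+e_i,w)\in H\},\qquad B_w=\{j\in J:(w,v-e_j)\in H\}.$$
These sets are disjoint, since $w$ has coordinate 2 on $A_w$ and coordinate 1 on $B_w$. For distinct $i,j\in J$ we have $u+e_i\preceq v-e_j$, so there is a $w$ with $i\in A_w$ and $j\in B_w$.

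Independently for each $w$, delete $B_w$ from $J$ with probability $e^{-\alpha_{uwv}}$, and otherwise delete $A_w$. At most one element of $J$ survives. Element $i$ survives with probability $e^{-t_i}$, where $t_i=\sum_{w:\,i\in A_w}\alpha_{uwv}+\sum_{w:\,i\in B_w}\beta_{uwv}$. Thus $\sum_{i\in J}e^{-t_i}\le1$, and Jensen's inequality gives
$$\sum_w\big(\alpha_{uwv}|A_w|+\beta_{uwv}|B_w|\big)=\sum_{i\in J}t_i\ge|J|\ln|J|=\Omega_m(d\log d).$$

Multiply this by $Q_{uv}$ and sum over $\cal P$. An edge $(u',w)\in H$ contributes to the sets $A_w$ only if $w$ is typical and $u=u'-e_i$ for one of the $d$ indices $i$. Replacing $u$ by $u'$ changes $Q_{uv}$ and $L_{uw}$, and hence $\alpha_{uwv}$, by factors bounded in terms of $m$. By Lemma~\ref{lem:load}, the total contribution of the edge is $d\cdot O_m(1/\sqrt d)$. The same holds for the sets $B_w$. We conclude that $|H|=\Omega_m(\sqrt d\log d\cdot\Lambda^d)$. The $m^d\le\Lambda^d$ loops are negligible.
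\end{proof}

\section{Our Upper Bound for the Hypergrid}\label{sec:ub}

In this section we prove the upper bounds in Theorems~\ref{thm:lp} and~\ref{thm:main}, in that order. Fix $\theta_0=1/400$ and $I=[\theta_0,1-\theta_0]$. From now on $\theta\in I$, $\phi=1-\theta$ and $\eps=\theta-\half$. All estimates are uniform in $\theta$.

\subsection{One coordinate}

Let $\zeta_s(\theta)=\ln\big(Z_{\bar s}(\phi)/Z_s(\theta)\big)$. For $a\le s\le b$, give the first and second hop the weights
$$x_\theta(a,s)=\exp\big(\phi\,\zeta_s(\theta)-D_{s,s-a}(\theta)\big),\qquad
y_\theta(s,b)=\exp\big(-\theta\,\zeta_s(\theta)-D_{\bar s,b-s}(\phi)\big).$$
They are related by the symmetry $y_\theta(s,b)=x_\phi(\bar b,\bar s)$, and they have the same total:
$$\sum_{a\le s}x_\theta(a,s)=\sum_{s\le b}y_\theta(s,b)=F(\theta):=\sum_sZ_s(\theta)^\theta Z_{\bar s}(\phi)^\phi .$$
By Lemma~\ref{lem:D}(a), the derivatives of $D_{s,k}$, and hence of $\ln Z_s$ and $\zeta_s$, are $O(1)$ on $I$. Since $|\zeta_s(\half)|\le1/3$, we obtain
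\begin{equation}\label{eq:smooth}
|\zeta_s(\theta)|=O(1),\qquad|\partial_\theta\ln x_\theta(a,s)|=O(1),\qquad|\partial_\theta\ln y_\theta(s,b)|=O(1).
\end{equation}
Lemma~\ref{lem:Z} says that $F(\half)=\Lambda$. The following claim, proved in Appendix~\ref{app:F}, says that this is the maximum.

\begin{claim}\label{claim:F}
$F(\theta)\le\Lambda\,e^{-\eps^2/40}$.
\end{claim}

Fix $a\le b$. By Lemma~\ref{lem:id}(b),
$$P_\theta(s)=x_\theta(a,s)^\theta\,y_\theta(s,b)^\phi=\ell_\theta(s,s-a)\,\ell_\phi(\bar s,b-s)$$
is a probability distribution on the midpoints $s\in\{a,\dots,b\}$. A fractional spanner must control the minimum of the two weights, whereas $P_\theta$ is their weighted geometric mean. So we study the {\em imbalance} $X=\ln\big(x_\theta(a,s)/y_\theta(s,b)\big)$ of a random midpoint $s\sim P_\theta$.

\begin{lemma}\label{lem:X}
Let $n=b-a+1$.
\begin{enumerate}
\item[(a)] $\Pr\big[\min\{s-a+1,\,b-s+1\}<\delta n\big]=O(\delta^{\theta_0})$ for all $\delta>0$.
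\item[(b)] $\Var\,X=O(1)$ and $\E|X-\E X|^3=O(\Var\,X)$.
\item[(c)] If $\theta=1-\theta_0$ then $\E X\ge-1$. If $\theta=\theta_0$ then $\E X\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
$$\tau_s=\frac{\psi(s)-\psi(a-1)}{\psi(b)-\psi(a-1)},\qquad
\Delta_s=\tau_s-\tau_{s-1}=\frac{\sn1\sn{2s-1}}{\sn n\sn{a+b-1}},$$
so that $0=\tau_{a-1}<\dots<\tau_b=1$. Concavity of the sine gives $\sn1/\sn n\le\pi/(2n)$ and $\sn{2s-1}\le2\sn{a+b-1}$. Hence $\Delta_s\le\pi/n$. By~\eqref{eq:smooth} and Lemma~\ref{lem:Z},
\begin{align*}
x_\theta(a,s)&\asymp\ell(s,s-a)^2\asymp\frac{\sn1\sn{2s-1}}{\sn{s-a+1}\sn{s+a-1}}=\frac{\Delta_s}{\tau_s},\\
y_\theta(s,b)&\asymp\ell(\bar s,b-s)^2\asymp\frac{\sn1\sn{2s-1}}{\sn{b-s+1}\sn{b+s-1}}=\frac{\Delta_s}{1-\tau_{s-1}}.
\end{align*}
It follows that
\begin{equation}\label{eq:beta}
X=\ln\frac{1-\tau_{s-1}}{\tau_s}+O(1),\qquad
P_\theta(s)=\Omega(\Delta_s),\qquad
P_\theta(s)=O\Big(\int_{\tau_{s-1}}^{\tau_s}t^{-\theta}(1-t)^{-\phi}\,dt\Big).
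\end{equation}
By the last bound, each of the events $\tau_s\le\rho$ and $1-\tau_{s-1}\le\rho$ has probability $O(\rho^{\theta_0})$. This proves~(a), because $\tau_s\le\pi(s-a+1)/n$ and $1-\tau_{s-1}\le\pi(b-s+1)/n$. It also shows that $\Pr[|X|>r]=O(e^{-\theta_0r})$, so the second and third absolute moments of $X$ are $O(1)$.

To finish~(b), choose an absolute constant $\rho\in(0,\half)$ so small that $\tau_s\le\rho$ implies $X\ge1$, and $1-\tau_{s-1}\le\rho$ implies $X\le-1$. If $n\ge2\pi/\rho$, then the $\Delta_s$ sum to at least $\rho/2$ over each of these events. Both events then have probability $\Omega(1)$ by~\eqref{eq:beta}, so $\Var\,X=\Omega(1)$. If $n<2\pi/\rho$, then $|X|=O(1)$ always, by~\eqref{eq:smooth} and Lemma~\ref{lem:D}(b). In both cases (b) follows.

For~(c), differentiate the identity $\sum_s\exp\big(-\theta D_{s,s-a}(\theta)-\phi D_{\bar s,b-s}(\phi)\big)=1$ in $\theta$. The result is
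$$\E\big[X-\zeta_s(\theta)\big]=\E\big[D_{\bar s,b-s}(\phi)-D_{s,s-a}(\theta)\big]=\E\big[\theta D'_{s,s-a}(\theta)-\phi D'_{\bar s,b-s}(\phi)\big].$$
For $\theta\ge\half$, the right side is at least $-\frac74\phi$ by Lemma~\ref{lem:D}(a). The functions $Z_s$ are nonincreasing, so also $\zeta_s(\theta)\ge\zeta_s(\half)\ge-\frac13$. This gives the first statement. The second is symmetric.
\end{proof}

\subsection{The fractional spanner}

Extend $x_\theta$ and $y_\theta$ to grid points by taking products. Different pairs will use different values of $\theta$, so we take upper envelopes:
$$f(u,w)=\Lambda^d\max_{\theta\in I}\,e^{-d\eps^2/80}\,\frac{x_\theta(u,w)}{F(\theta)^d},\qquad
f^*(w,v)=\Lambda^d\max_{\theta\in I}\,e^{-d\eps^2/80}\,\frac{y_\theta(w,v)}{F(\theta)^d}.$$
By Claim~\ref{claim:F}, for all $\theta\in I$,
\begin{equation}\label{eq:bonus}
f\ge e^{d\eps^2/80}x_\theta\qquad\text{and}\qquad f^*\ge e^{d\eps^2/80}y_\theta .
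\end{equation}

\begin{lemma}\label{lem:cost}
Both $\sum_{u\preceq w}f(u,w)$ and $\sum_{w\preceq v}f^*(w,v)$, summed over all comparable pairs, are $O(\Lambda^d)$.
\end{lemma}

\begin{proof}
The function $p_\theta(u,w)=x_\theta(u,w)/F(\theta)^d$ is a product probability distribution. Under it, $\partial_\theta\ln p_\theta$ is a sum of $d$ independent variables of mean zero, each bounded by $O(1)$ because of~\eqref{eq:smooth}. So $\sum_{u,w}|\partial_\theta p_\theta(u,w)|=O(\sqrt d)$ by Cauchy--Schwarz. The maximum of a function on $I$ is at most its value at $1/2$ plus the integral of the absolute value of its derivative. Therefore
$$\Lambda^{-d}\sum_{u\preceq w}f(u,w)\le1+\int_{-\infty}^{\infty}O\big(\sqrt d+d|\eps|\big)\,e^{-d\eps^2/80}\,d\eps=O(1).$$
The proof for $f^*$ is the same.
\end{proof}

Let $\delta=(C_0d)^{-600}$, where $C_0$ is a large absolute constant. A point $w$ with $u\preceq w\preceq v$ is {\em central} for $(u,v)$ if
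$$\min\{w_i-u_i+1,\ v_i-w_i+1\}\ge\delta\,(v_i-u_i+1)\qquad\text{for all }i\in[d].$$

\begin{lemma}\label{lem:cover}
For all $u\preceq v$, we have $\displaystyle\sum_{w\text{ central}}\min\{f(u,w),f^*(w,v)\}=\Omega(1/\sqrt d)$.
\end{lemma}

\begin{proof}
For $\theta\in I$, draw the coordinates $w_i$ independently, each from the distribution $P_\theta$ of the pair $(u_i,v_i)$. Let $S$ be the sum of their imbalances, let $M(\theta)=\E S$, and let $\sigma^2=\Var\,S=O(d)$.

We first show that $S$ is often close to its mean. By Lemma~\ref{lem:X}(b), the error in Fact~\ref{fact:prob}(2) is at most $C_1/\sigma$ for an absolute constant $C_1\ge1$. The normal density exceeds $0.24$ on $[-1,1]$. So if $\sigma\ge10C_1$, then
$$\Pr\big[|S-M(\theta)|\le10C_1\big]\ge4.8C_1/\sigma-2C_1/\sigma=\Omega(1/\sqrt d).$$
If $\sigma<10C_1$, then $\Pr[|S-M(\theta)|\le20C_1]\ge3/4$ by Chebyshev's inequality. By Lemma~\ref{lem:X}(a), the point $w$ fails to be central with probability $O(d\delta^{\theta_0})=O(C_0^{-3/2}/\sqrt d)$. Thus, if $C_0$ is large enough, the event
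$${\cal A}=\big\{w\text{ is central and }|S-M(\theta)|\le20C_1\big\}$$
has probability $\Omega(1/\sqrt d)$ for every $\theta\in I$.

The probability of a point $w$ is $P_\theta(w)=x_\theta(u,w)^\theta y_\theta(w,v)^\phi$. Hence $x_\theta(u,w)=P_\theta(w)e^{\phi S}$ and $y_\theta(w,v)=P_\theta(w)e^{-\theta S}$. By~\eqref{eq:bonus}, the sum in the lemma is at least
$$\Pr[{\cal A}]\cdot e^{-20C_1}\cdot\exp\Big(\frac{d\eps^2}{80}+\min\{\phi M(\theta),\,-\theta M(\theta)\}\Big).$$
It remains to choose $\theta$ so that the last exponent is nonnegative.

If the continuous function $M$ has a zero in $I$, we choose that zero. Otherwise $M$ has constant sign. If it is negative, we choose $\theta=1-\theta_0$. By Lemma~\ref{lem:X}(c), the minimum is then $\theta_0M(\theta)\ge-\theta_0d$, while $\eps^2/80>0.003>\theta_0$. If $M$ is positive, we choose $\theta=\theta_0$ and argue symmetrically.
\end{proof}

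By Lemmas~\ref{lem:cost} and~\ref{lem:cover}, a constant multiple of $\sqrt d\,(f+f^*)$ is a fractional spanner of size $O(\sqrt d\,\Lambda^d)$. This completes the proof of Theorem~\ref{thm:lp}.\qed

\subsection{Rounding}

A union bound over all pairs would cost a factor of $d\log m$. To avoid this, we group the pairs into cells, each of which can be served by one midpoint.

\begin{definition}[Cells]
For $a\le b$, let $r$ be the largest power of 2 that is at most $\max\{1,\delta(b-a+1)/(2d)\}$. Split $[m]$ into consecutive blocks of length $r$, the last one possibly shorter. The {\em cell} of $(a,b)$ is the triple $(r,A,B)$, where $A$ and $B$ are the blocks containing $a$ and $b$. The cell of a pair $u\preceq v$ is the tuple of the cells $(r_i,A_i,B_i)$ of its coordinates. Its {\em sides} are ${\bf A}=\prod_iA_i$ and ${\bf B}=\prod_iB_i$.
\end{definition}

\begin{claim}\label{claim:count}
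The sum of $|{\bf A}|+|{\bf B}|$ over all distinct cells is at most $\min\{m,2d\}^{O(d)}\Lambda^d$.
\end{claim}

\begin{proof}
The sum is at most $2\Sigma^d$, where $\Sigma$ is the sum of $r$ over the distinct one-dimensional cells. Clearly $\Sigma\le m^3$. For a second bound, note that there are $O(\log m)$ values of $r$, and at most $2m/r$ blocks $A$ for each. Given $r$ and $A$, there are $O(d/\delta)$ choices of $B$, because $b-a+1<4dr/\delta$. So $\Sigma=O((d/\delta)\,m\log m)\le(2d)^{O(1)}\Lambda$ by~\eqref{eq:Lambda}.
\end{proof}

\begin{claim}\label{claim:robust}
There is an absolute constant $\gamma>0$ with the following property. Let $w$ be central for $(u,v)$, and let ${\bf A},{\bf B}$ be the sides of the cell of $(u,v)$. Then all $u'\in{\bf A}$ and $v'\in{\bf B}$ satisfy
$$u'\preceq w\preceq v',\qquad f(u',w)\ge\gamma f(u,w),\qquad f^*(w,v')\ge\gamma f^*(w,v).$$
\end{claim}

\begin{proof}
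Fix $i$, and let $k=w_i-u_i$ and $k'=w_i-u'_i$. Since $w$ is central,
$$|k-k'|\le r_i-1\le\frac{\delta(v_i-u_i+1)}{2d}\le\frac{k+1}{2d}.$$
So $k'+1\ge(k+1)/2>0$, which means that $u_i'\le w_i$. By Lemma~\ref{lem:D}(b), for all $\theta\in I$,
$$|D_{w_i,k'}(\theta)-D_{w_i,k}(\theta)|=O\Big(\frac{|k-k'|}{\min\{k,k'\}+1}\Big)=O(1/d).$$
Multiplying over the coordinates gives $x_\theta(u',w)\ge\gamma\,x_\theta(u,w)$ for all $\theta\in I$. Taking the maximum over $\theta$ gives the bound for $f$. The argument for $v'$ is symmetric.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $K=C_2\,d^{3/2}\ln\min\{m,2d\}$, where $C_2$ is a large absolute constant. Give each grid point $w$ an independent exponential random variable $\xi_w$ of mean 1. Insert the edge $(u,w)$ for every $u\preceq w$ with $Kf(u,w)\ge\xi_w$, and the edge $(w,v)$ for every $v\succeq w$ with $Kf^*(w,v)\ge\xi_w$. Since $\Pr[\xi_w\le t]\le t$, Lemma~\ref{lem:cost} bounds the expected number of these edges by $O(K\Lambda^d)$.

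For each cell, fix in advance one pair $(u,v)$ that has this cell. Call the cell {\em served} if some point $w$ that is central for $(u,v)$ satisfies
$$\xi_w\le\gamma K\min\{f(u,w),f^*(w,v)\}.$$
In that case, by Claim~\ref{claim:robust}, all edges from ${\bf A}$ to $w$ and from $w$ to ${\bf B}$ have been inserted. By independence and Lemma~\ref{lem:cover}, a cell is unserved with probability at most $\exp(-\Omega(K/\sqrt d))$.

For each unserved cell, take any central point $w$, which exists by Lemma~\ref{lem:cover}, and insert those $|{\bf A}|+|{\bf B}|$ edges. By Claim~\ref{claim:count}, this adds at most $\Lambda^d$ edges in expectation if $C_2$ is large enough.

Finally, discard the loops. All inserted edges respect the order. Each comparable pair lies in the product ${\bf A}\times{\bf B}$ of its own cell, so it is joined by a path of at most two edges. The result is always a 2-TC-spanner, and for some outcome it has $O(K\Lambda^d)$ edges.
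\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:prelim}: One-Dimensional Calculations}\label{app:one}

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
For $j\in[m]$, let $\omega_j=(2j-1)\eta$, and define
$$U_{aj}=\frac2{\sqrt N}\cos\big((a-\half)\omega_j\big),\qquad V_{bj}=\frac2{\sqrt N}\sin(b\,\omega_j).$$
Recall that $2\sin t\sum_{j=1}^m\cos((2j-1)t)=\sin2mt$ and $2\sin t\sum_{j=1}^m\sin((2j-1)t)=1-\cos2mt$. Since $2m\eta=\pi-\eta$, for integers $0<|k|<N$ and for $x\in\mathbb Z+\half$ we get
$$2\sum_j\cos(k\omega_j)=(-1)^{k+1},\qquad2\sum_j\sin(x\omega_j)=\frac1{\sn x}-\sin\pi x.$$
By the product-to-sum formulas, the first identity gives $UU^\top=VV^\top=\mathrm{Id}$. The second, used at $x=b-a+\half$ and $x=a+b-\half$, gives $UV^\top=Q$. Here the terms $\sin\pi x$ cancel because the two values of $x$ differ by an odd integer. So $Q$ is orthogonal.

Next, $\sum_{a\le b}U_{aj}=V_{bj}/(2\sin(\omega_j/2))$ for each $b$. Hence
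$$\sum_{a\le b}Q_{ab}=\sum_j\sum_b\frac{V_{bj}^2}{2\sin(\omega_j/2)}=\Lambda.$$
The same identity shows that the terms of $\Lambda$ are the singular values of the triangular all-ones matrix.

The symmetry and positivity are immediate from the definition of $Q$. The bound $Q_{a,b+1}\ge Q_{ab}/3$ holds because $\sn{x+1}\le3\sn x$ for $\half\le x\le N-1$. Finally,
$$Q_{ab}=\frac{2\cos(\eta(a-\half))}N\cdot\frac{\sn b}{\sn b^2-\sn{a-\half}^2},$$
which decreases in $b$ for $a\le b\le m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
(a) Using $\sn x=\sn{N-x}$, we have $c_\phi(N-1-n)=\prod_{j=n+1}^{N-1}\sn{j+1-\theta}/\sn j$. So the left side equals $\prod_{j=1}^N\sn{j-\theta}\big/\prod_{j=1}^{N-1}\sn j$. By the multiplication formula for the sine, the numerator is $2^{1-N}\sin\pi\theta$ and the denominator is $2^{1-N}N$.

\smallskip
(b) By (a), the summand is
$$P_{ab}(s)=\frac N{\sin\pi\theta}\,\sn{2s-\theta}\,c_\theta(s-a)\,c_\theta(s+a-1)\,c_\phi(b-s)\,c_\phi(N-b-s).$$
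For $a=b$ the sum is 1, since $\ell_\theta(s,0)=1$. It suffices to show that for $a<b$ the sum does not change when $a$ is replaced by $a+1$. Set $P_{a+1,b}(a)=0$, and for $a\le s\le b$ let
$$W(s)=\frac{P_{ab}(s)}{\sn{2s-\theta}\sn{s-a-\theta}\sn{s+a}}.$$
The definition of $c_\theta$ gives $P_{a+1,b}(s)=\sn{2s-\theta}\sn{s-a}\sn{s+a-\theta}W(s)$. Since $\sn{s-a}\sn{s+a-\theta}-\sn{s-a-\theta}\sn{s+a}=\sn\theta\sn{2a}$, we have
\begin{equation}\label{eq:diff}
P_{a+1,b}(s)-P_{ab}(s)=\sn{2a}\cdot\sn\theta\sn{2s-\theta}W(s).
\end{equation}
For $a\le s<b$, the definitions also give
$$\frac{W(s+1)}{W(s)}=\frac{\sn{s-a-\theta}\sn{s+a-\theta}}{\sn{s+1-a}\sn{s+1+a}}\cdot\frac{\sn{b-s}\sn{b+s}}{\sn{b-s-1+\theta}\sn{b+s+1-\theta}}.$$
Let $G(s)=W(s)\,(\psi(s)-\psi(a))\,(\psi(b)-\psi(s-\theta))$ for $a\le s\le b$, and let $G(b+1)=0$. By the last display, $G(s+1)=W(s)\,(\psi(s-\theta)-\psi(a))\,(\psi(b)-\psi(s))$ for $a\le s\le b$. Subtracting,
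$$G(s)-G(s+1)=(\psi(b)-\psi(a))\,(\psi(s)-\psi(s-\theta))\,W(s)=(\psi(b)-\psi(a))\cdot\sn\theta\sn{2s-\theta}W(s).$$
As $G(a)=G(b+1)=0$ and $\psi(b)\ne\psi(a)$, the right side of~\eqref{eq:diff} sums to zero over $s$.

\smallskip
(c) Let $n=2s-1$. We claim that
$$\frac{\prod_{j=1}^n\sn{z+j}}{\prod_{k=0}^n\sn{z+k+\half}}=\sum_{k=0}^n\frac{c(k)\,c(n-k)}{\sn{z+k+\half}}.$$
After clearing denominators, both sides are homogeneous polynomials of degree $n$ in $(\cos\eta z,\sin\eta z)$. They agree at $z=-k-\half$ for $k=0,\dots,n$, because
$$\prod_{j=1}^n\sn{j-k-\half}\ \Big/\prod_{0\le j\le n,\ j\ne k}\sn{j-k}=c(k)\,c(n-k).$$
These values of $z$ give $n+1$ pairwise non-proportional points, so the polynomials are equal.

Now put $z=b-s$. On the right, pair the terms $k=s-a$ and $k=s+a-1$ for each $a\in[s]$. The sum becomes $N\sum_{a\le s}L_{as}Q_{ab}$. If $b<s$, the left side vanishes. If $b\ge s$, it equals
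$$\frac{c(b-s)}{c(b+s-1)\,\sn{b+s-\half}}=NR_{sb},$$
by (a).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:D}]
Let $h(y)=\eta^2/\sn y^2=-(\ln\sn y)''$. On $(0,N)$, this function is convex, symmetric about $N/2$, and at least $\max\{\eta^2,y^{-2}\}$. We have
$$\ell_\theta(s,k)=\prod_{j=1}^k\frac{\sn{j-\theta}\sn{2s-j}}{\sn j\sn{2s-j-\theta}},\qquad\text{so}\qquad
D_{s,k}(\theta)=\sum_{j=1}^k\int_0^1\!\!\int_j^{2s-j}h(y-t\theta)\,dy\,dt.$$

(a) Convexity is inherited from $h$. Write $p=j-t\theta$ and $p'=2s-j-t\theta$. Then
$$D'_{s,k}(\theta)=\sum_{j=1}^k\int_0^1t\,\big(h(p)-h(p')\big)\,dt.$$
Since $0<p<p'<N-p$, we have $0\le h(p)-h(p')\le h(p)-\eta^2=\eta^2\cot^2(\eta p)\le p^{-2}$. This gives the bounds for general $\theta$.

Now let $\theta=\half$. We have $\int_0^1t(1-t/2)^{-2}dt=4-4\ln2\in(1.22,1.23)$. The terms with $j\ge2$ contribute at most $\frac12\sum_{j\ge2}(j-\half)^{-2}=\pi^2/4-2<0.47$, so $D'_{s,k}(\half)<7/4$. For the lower bound, keep only the term $j=1$. There $p'\in[2,N-2]$. Since $N\ge5$,
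$$h(p')\le h(2)\le\frac{(\pi/5)^2}{\sin^2(2\pi/5)}<0.44.$$
Therefore $D'_{s,k}(\half)\ge1.22-0.22=1$.

\smallskip
(b) The difference is the term $j=k$ in the formula for $D_{s,k}$. The lower bound follows from $h(y-t\theta)\ge y^{-2}$. For the upper bound, $y-t\theta$ stays in $[k-\theta,N-k+\theta]$, and the integral of $h$ over this interval is $2\eta\cot(\eta(k-\theta))\le2/(k-\theta)$.

\smallskip
(c) With $y=N-2s+1\ge2$, we have $\ell(s,1)=\dfrac{\sn{1/2}}{\sn1}\cdot\dfrac{\sn y}{\sn{y+1/2}}\ge\dfrac12\cdot\dfrac45$. Also $Z_s\ge1+\ell(s,1)^2$.
\end{proof}

\section{Missing Proofs from Section~\ref{sec:ub}: Estimating $F(\theta)$}\label{app:F}

\begin{proof}[Proof of Claim~\ref{claim:F}]
Recall that $g_s=\ln(Z_s/Z_{\bar s})=-g_{\bar s}$. By the weighted AM--GM inequality,
\begin{align*}
Z_s(\theta)^\theta Z_{\bar s}(\phi)^\phi
&=\sqrt{Z_sZ_{\bar s}}\;e^{\eps g_s}\Big(\frac{Z_s(\theta)}{Z_s}\Big)^\theta\Big(\frac{Z_{\bar s}(\phi)}{Z_{\bar s}}\Big)^\phi\\
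&\le\sqrt{Z_sZ_{\bar s}}\,\Big(\theta e^{\eps g_s}\frac{Z_s(\theta)}{Z_s}+\phi e^{-\eps g_{\bar s}}\frac{Z_{\bar s}(\phi)}{Z_{\bar s}}\Big).
\end{align*}
Sum over $s$, and exchange $s$ and $\bar s$ in the second term. Let $\kappa_{s,k}=D'_{s,k}(\half)$. By convexity, $D_{s,k}(\half\pm\eps)\ge D_{s,k}(\half)\pm\eps\kappa_{s,k}$. We obtain $F(\theta)\le\sum_s\sqrt{Z_sZ_{\bar s}}\;\Gamma_s$, where
$$\Gamma_s=\sum_{k=0}^{s-1}\frac{\ell(s,k)^2}{Z_s}\Big(\theta e^{\eps(g_s-\kappa_{s,k})}+\phi e^{-\eps(g_s-\kappa_{s,k})}\Big).$$
The weights $\ell(s,k)^2/Z_s$ sum to 1. Since $\sum_s\sqrt{Z_sZ_{\bar s}}=\Lambda$, it is enough to prove that
\begin{equation}\label{eq:pair}
\Gamma_s+\Gamma_{\bar s}\le2-\eps^2/20\qquad\text{for all }s.
\end{equation}

Abbreviate $g=g_s$ and $\kappa=\kappa_{s,k}$. We know that $|g|\le\frac13$, that $\kappa=0$ for $k=0$, and that $1\le\kappa\le\frac74$ for $k\ge1$. So $|\eps(g-\kappa)|\le\frac{25}{24}<1.05$. The function $(e^t-1-t)/t^2$ is increasing and is less than $3/4$ at $t=1.05$. Therefore, using $\theta-\phi=2\eps$,
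\begin{align*}
\theta e^{\eps(g-\kappa)}+\phi e^{-\eps(g-\kappa)}
&\le1+\eps^2\Big(2(g-\kappa)+\tfrac34(g-\kappa)^2\Big)\\
&=1+\eps^2\Big(2g+\tfrac34g^2-\kappa\big(2+\tfrac32g-\tfrac34\kappa\big)\Big).
\end{align*}
The term $\kappa(2+\frac32g-\frac34\kappa)$ is always nonnegative. It is at least 1 when $g\ge0$ and $k\ge1$.

In proving~\eqref{eq:pair} we may assume that $g_s\ge0$. Let $\rho=1-1/Z_s$ be the total weight of the terms $k\ge1$ in $\Gamma_s$. The terms $2g_s$ and $2g_{\bar s}$ cancel, so
$$\Gamma_s+\Gamma_{\bar s}\le2+\eps^2\big(\tfrac32g_s^2-\rho\big).$$
Since $Z_{\bar s}\ge1$, we have $\rho\ge1-e^{-g_s}\ge\frac56g_s$. Hence $\frac32g_s^2\le\frac12g_s\le\frac35\rho$. Also $Z_s=\max\{Z_s,Z_{\bar s}\}\ge29/25$ by Lemma~\ref{lem:D}(c), so $\rho>1/8$. Thus $\frac32g_s^2-\rho\le-\frac25\rho<-\frac1{20}$, which proves~\eqref{eq:pair}. It follows that $F(\theta)\le\Lambda(1-\eps^2/40)\le\Lambda e^{-\eps^2/40}$.
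\end{proof}

\end{document}
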